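\documentclass[12pt]{report}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hp}{\mathcal{H}^{\varphi}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\begin{document}

\begin{center}
{\Large\bf Fragmentation, Multifractals and the exact measure of a random fractal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

To measure an object one needs a yardstick that suits it. Length serves for a curve and area for a surface, but neither is of much use for the irregular shapes that Mandelbrot brought into science [1]. A fractal dimension tells us roughly which yardstick to take, but not how much of the fractal there is. For that, one covers the set by small pieces $F_i$, minimizes $\sum\varphi(\diam F_i)$ for a chosen gauge function $\varphi$, and lets the size of the pieces tend to zero. The result is the Hausdorff measure $\Hp$. The gauge is called {\it exact} if the result is positive and finite.

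For the classical Cantor set the exact gauge is a pure power. Randomness changes this. Graf, Mauldin and Williams [2] showed that random self-similar sets typically need an extra power of $\log\log(1/r)$. Taylor and Wendel [3] had found the same for the zeros of a stable process, and for Brownian zeros Perkins [4] determined even the constant.

In the plane the fragments also change shape. Hassan and Rodgers [5] cut a rectangle into four at a random point, discard one of the four at random, and repeat. If $x,y$ are the sides of the surviving rectangles, the mean of $\sum x^{a_1}y^{a_2}$ is conserved whenever $(1+a_1)(1+a_2)=3$. Such infinite families of conservation laws also appear in the work of Krapivsky and Ben-Naim [6]. The essay [7] takes this to mean that the resulting set has no single dimension, and that one run of the process is not representative of the average.

Dimension formulae have since been proved for several kinds of random self-affine set [8--11]. The closest is that of B\'ar\'any, K\"aenm\"aki and Rams [11]. It assumes contraction ratios bounded away from $0$ and $1$, which excludes this model, but it points to the value $3/2$. The finer question of measure is delicate for self-affine sets, and even deterministic carpets often have infinite Hausdorff measure in their dimension [12,13]. We know of no earlier exact gauge for a self-affine fragmentation. Here we find the gauge, the measure and the constant. For the set $K$ of Hassan and Rodgers, almost surely,
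\begin{equation}\label{plane}
\Hp(K)=\sqrt{\frac{3}{2\pi}}\;\lim_{n\to\infty}\sum\big(x\sqrt y+y\sqrt x\,\big),\qquad \varphi(r)=r^{3/2}\sqrt{\log\log(1/r)},
\end{equation}
where the sum runs over the surviving rectangles of generation $n$.

We work in any dimension $d\ge2$. Cut the unit cube into $2^d$ closed boxes by the axis-parallel hyperplanes through a uniform random point. Independently of that point, keep a random subset of the boxes. Assume that each box is kept with probability $p$, where $1/2<p<1$, and that any two boxes sharing a face are both kept with probability $q$. Necessarily $q\ge 2p-1>0$. Repeat independently in every box. Call a box {\it alive} if it and all its ancestors were kept, and let $K$ be the set of points that lie in an alive box of every generation. The rates at which boxes are cut do not affect $K$, provided each is cut eventually. The model of [5] has $d=2$, $p=3/4$, $q=1/2$.

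Put
\[
b=2p-1,\qquad s=d-1+b,\qquad \varphi(r)=r^s\big(\log\log(1/r)\big)^{1-b}\quad\text{for small }r.
\]
A box $v$ with sides $x_1(v),\dots,x_d(v)$ is given the weight $m_j(v)=x_j(v)^b\prod_{i\ne j}x_i(v)$ if it is alive, and $0$ otherwise. Spread this weight uniformly over each box of generation $n$, and let $\mu_j$ be the weak limit as $n\to\infty$. Finally, let $\omega_{d-1}$ be the volume of the unit ball of $\mathbb R^{d-1}$, and set
\[
\gamma=\frac{q\,\Gamma(b)}{b^b(1-b)^{1-b}},\qquad
D=\gamma\,\omega_{d-1}\left(\int_0^1\big(y(1-y)\big)^{(d-1)/(2b)}dy\right)^{b}.
\]

\stmt{Theorem}{Almost surely the measures $\mu_1,\dots,\mu_d$ are mutually singular, and for every Borel set $A$,
\begin{equation}\label{main}
\Hp(A\cap K)=\frac{\mu_1(A)+\dots+\mu_d(A)}{D}.
\end{equation}
If $K$ is not empty, then almost surely $0<\Hp(K)<\infty$, and the Hausdorff, packing and box dimensions of $K$ all equal $s$.}

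For the model of [5] we have $b=1/2$, $\gamma=\sqrt\pi$ and $D=\sqrt{2\pi/3}$, which gives \eqref{plane}.

The idea of the proof is that a typical box for $\mu_j$ is very thin in direction $j$. At small scales the measure therefore looks like Lebesgue measure times a measure on a random Cantor set. We compute the large deviations of the Cantor measure, find the shape that exploits them best, and then show that atypical points carry no Hausdorff measure. Below, $c$ and $C$ denote positive constants that may change from line to line.

Let us first check that $\mu_j$ exists. It is convenient to go on cutting the discarded boxes too, so that every box carries a cut and a choice of kept children. The boxes of generation $n$ shrink uniformly to points, because $\E\sum x_i^a=(2^d/(1+a))^n$ is summable for large $a$. Over the first generation,
\[
\E\sum m_j=1,\qquad \E\sum m_j^2=\Big(\frac23\Big)^{d-1}\frac{1+b}{1+2b}<1 .
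\]
The total weight of generation $n$ is thus an $L^2$-bounded martingale, with a limit $M_j$ of mean one. Let $M_j(v)$ be the copy of $M_j$ built inside $v$. The masses $m_j(v)M_j(v)$ define a measure $\tilde\mu_j$ on infinite nested sequences of boxes, and $\mu_j$ is its image in the cube. The probability that $M_j=0$ is a fixed point, smaller than one, of the offspring generating function. It therefore equals the probability that $K$ is empty.

The hypotheses are the same in every direction, so we take $j=d$ and drop the index. We write points as $z=(t,y)$, call $y$ the vertical coordinate, and speak of the {\it base} and the {\it height} of a box. The vertical line over a fixed $t\in(0,1)^{d-1}$ meets two children of each box that it meets, and these two share a face. On that line we therefore see a stochastic Cantor set. Each interval is cut uniformly, each part is kept with probability $p$, and both are kept with probability $q$. This remains true conditionally on the horizontal coordinates of all the cuts.

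Give an alive interval of length $h$ the weight $h^b$, and let $\nu_t$ be the limit measure, constructed as above. Its law does not depend on $t$, and we write $\nu$ for a measure with this law. Put $\nu_t=0$ for $t\notin(0,1)^{d-1}$. Almost surely,
\begin{equation}\label{slice}
\mu(dt\,dy)=dt\;\nu_t(dy).
\end{equation}
Indeed this holds at every generation, and it passes to the limit because the masses of the slices are bounded in $L^2$.

The one-dimensional measure can be solved exactly. The factors $\Delta_i^{b-1}$ below are those that occur for the local time of a stable subordinator.

\stmt{Lemma 1}{Let $J=\Gamma(p)^2/\Gamma(2p)$. The measure $G_n=\E\,\nu^{\otimes n}$ has a symmetric density, given for $0<y_1<\dots<y_n<1$ by
\[
g_n=\frac{q^{n-1}}{J}\,\Delta_0^{p-1}\Big(\prod_{i=1}^{n-1}\Delta_i^{b-1}\Big)\Delta_n^{p-1},
\]
where $\Delta_0=y_1$, $\Delta_i=y_{i+1}-y_i$ and $\Delta_n=1-y_n$.}

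To prove this, put $\theta_n=2p/(1+nb)$, which is less than one for $n\ge2$. The total weight $W_k$ of generation $k$ satisfies $\E W_{k+1}^n\le\theta_n\E W_k^n+C_n$, where $C_n$ involves only lower moments. By induction on $n$, every $G_n$ is finite.

Conditioning on the first cut gives $G_n=T_nG_n+S_n$. The linear operator $T_n$ accounts for all $n$ points lying in the same part, and $S_n$ is determined by $G_1,\dots,G_{n-1}$. For $n\ge2$, $T_n$ contracts total variation by the factor $\theta_n$. For $n=1$ we have $S_1=0$, and $T_1$ contracts the Wasserstein distance $W^1$ between probability measures by the factor $2p/(2+b)<1$. Since $g_1$ is a probability density, it is enough to check that the $g_n$ solve these equations.

Now $g_n$ is homogeneous of degree $n(b-1)$ in the gaps. The copy of $\nu$ in a subinterval, with its weight included, thus has the same densities, with the outer gaps measured to the ends of that subinterval. A cut to the left of $y_1$ replaces $\Delta_0^{p-1}$ by $p\int_0^{y_1}(y_1-u)^{p-1}du=\Delta_0^p$, and so contributes $\Delta_0g_n$. Likewise a cut to the right of $y_n$ contributes $\Delta_ng_n$. A cut between $y_i$ and $y_{i+1}$ replaces $q^{n-1}J^{-1}\Delta_i^{b-1}$ by
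\[
q\,\frac{q^{i-1}}{J}\,\frac{q^{n-i-1}}{J}\int_{y_i}^{y_{i+1}}(u-y_i)^{p-1}(y_{i+1}-u)^{p-1}du=\frac{q^{n-1}}{J}\Delta_i^{b},
\]
and contributes $\Delta_ig_n$. The gaps add up to one, which proves the lemma. \hfill$\square$

\medskip
In particular,
\begin{equation}\label{pair}
G_2\{|y-y'|\le r\}\le C\min(r,1)^b .
\end{equation}
For $w\ge0$ define $D(w)=\gamma\,(\int w^{1/b})^b$. The horizontal sections of a ball of unit diameter have volumes $w_*(y)=\omega_{d-1}(y(1-y))^{(d-1)/2}$, $0\le y\le 1$, and $D=D(w_*)$. By a {\it positive step function} we mean a step function that is strictly positive on a compact interval and zero outside it.

\stmt{Lemma 2}{Let $w$ be a positive step function, and suppose that $w_\rho(y)=w((y-y_0)/\rho)$ is supported in $[\delta,1-\delta]$, with $\delta>0$. Then
\begin{equation}\label{mom}
\E\,\nu(w_\rho)^n=\rho^{1+(n-1)b}D(w)^n\Big(\frac{(1-b)n}{e}\Big)^{(1-b)n}e^{o(n)},
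\end{equation}
uniformly in $\rho$ and $y_0$. Moreover, for each $\lambda<D$ there is $c>0$ such that, for large $N$,
\begin{equation}\label{tail}
\Prob\big(\nu(w_*)\ge\lambda(\log N)^{1-b}+1\big)\ge N^{c-1}.
\end{equation}}

The end factors of $g_n$ are bounded above and below on $[\delta,1-\delta]$. Up to a bounded factor, the moment is therefore $n!\,q^n\rho^{1+(n-1)b}$ times
\[
\int_{y_1<\dots<y_n}\prod_{i=1}^nw(y_i)\prod_{i=1}^{n-1}(y_{i+1}-y_i)^{b-1}\,dy .
\]
Substitute $u_i=\int_{-\infty}^{y_i}w^{1/b}$, and put $L=\int w^{1/b}$. We have $u_{i+1}-u_i=w(y_i)^{1/b}(y_{i+1}-y_i)$ unless the gap contains a jump of $w$. The number of such gaps is bounded, and each changes this identity by a bounded factor. The remaining powers of $w$ cancel, except for a bounded factor at $y_n$. Thus, within constants independent of $n$, the integral equals
\[
\int_{0<u_1<\dots<u_n<L}\prod_{i=1}^{n-1}(u_{i+1}-u_i)^{b-1}du=\frac{\Gamma(b)^{n-1}L^{(n-1)b+1}}{\Gamma((n-1)b+2)} .
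\]
Stirling's formula gives \eqref{mom}.

The passage from moments to tails is a standard Tauberian step [14], which we include. Choose a positive step function $w\le w_*$, supported in $(0,1)$, with $D(w)>\lambda$. Put $V=(\nu(w)/D(w))^{1/(1-b)}$. By \eqref{mom} and the monotonicity of $L^a$ norms, $\E V^a=(a/e)^ae^{o(a)}$ as $a\to\infty$ through the reals. For $0<\eps<1$,
\begin{align*}
\E[V^a;V<(1-\eps)a]&\le((1-\eps)a)^{\eps a}\,\E V^{(1-\eps)a}=\big((1-\eps)e^{\eps}\big)^ae^{o(a)}\,\E V^a,\\
\E[V^a;V>(1+\eps)a]&\le((1+\eps)a)^{-\eps a}\,\E V^{(1+\eps)a}=\big((1+\eps)e^{-\eps}\big)^ae^{o(a)}\,\E V^a .
\end{align*}
Both are $o(\E V^a)$. Hence $\Prob(V\ge(1-\eps)a)\ge\frac12((1+\eps)a)^{-a}\E V^a$ for large $a$. As $\eps$ is arbitrary, $\Prob(V\ge x)\ge e^{-(1+o(1))x}$, and \eqref{tail} follows. \hfill$\square$

\medskip
Among shapes of a given diameter, the ball maximizes $D(w)$. This is a variant of the classical isodiametric inequality.

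\stmt{Lemma 3}{Let $S\subset\mathbb R^d$ be compact, and let $w_S(y)$ be the volume of its horizontal section $S^y$. Then $D(w_S)\le D\,(\diam S)^s$.}

By scaling, take $\diam S=1$. Define $r(y)$ by $w_S(y)=\omega_{d-1}r(y)^{d-1}$. For non-empty sections, the difference set $S^y-S^{y'}$ lies in a ball of radius $\sqrt{1-(y-y')^2}$. The Brunn--Minkowski inequality gives $r(y)+r(y')\le\sqrt{1-(y-y')^2}$. So $\{r>a\}$ is empty for $a\ge1/2$, and has measure at most $\sqrt{1-4a^2}$ for $0<a<1/2$. The ball attains this bound for every $a$. Hence $\int w_S^{1/b}\le\int w_*^{1/b}$. \hfill$\square$

\medskip
To pass from a line to a neighbourhood, we need nearby slices to be alike. Fix $0<\alpha<\min(b,1-b)$. Since $(1+b+\alpha)(2-\alpha)=2(1+b)+\alpha(1-b-\alpha)$, we can choose $\beta\in(\alpha,1)$ with
\begin{equation}\label{ab}
\frac{1+b}{1+b+\alpha}\cdot\frac{2}{2-\beta}<1 .
\end{equation}
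The fact that $\beta$ can be taken larger than $\alpha$ is where the thinness of the boxes enters.

\stmt{Lemma 4}{Let $f_1,f_2,\dots$ be Borel functions with values in $[0,1]$, vanishing outside pairwise disjoint intervals of length at most $\rho\le1$. For every $\eta\in\mathbb R^{d-1}$,
\[
\int_{(0,1)^{d-1}}\sum_k\E\big(\nu_t(f_k)-\nu_{t+\eta}(f_k)\big)^2dt\le C\rho^{b-\alpha}|\eta|^{\beta}.
\]}

We use the following observation twice. In a base with sides $x_i$, the fraction of points $t$ for which $t+\eta$ falls outside the base is at most
\begin{equation}\label{edge}
\sum_{i<d}\min(1,|\eta|/x_i)\le\sum_{i<d}(|\eta|/x_i)^\beta .
\end{equation}
Also $\sum_kf_k(y)f_k(y')\le{\bf 1}\{|y-y'|\le\rho\}$. By \eqref{pair} and \eqref{edge}, the points with $t+\eta\notin(0,1)^{d-1}$ contribute at most $C\rho^b|\eta|^\beta$.

For the other points, with $\eta\neq0$, condition on the horizontal coordinates of all the cuts. Label the boxes over $t$ by binary words $\sigma$, which record the choices of upper or lower part. Let $\mathcal L$ be the set of words whose box lies over both $t$ and $t+\eta$, but whose cut separates them. The conditioning fixes $\mathcal L$. Since the boxes shrink uniformly, $\mathcal L$ is finite and contains exactly one prefix of each infinite word. Consequently
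\[
\nu_t-\nu_{t+\eta}=\sum_{\sigma\in\mathcal L}{\bf 1}\{\sigma\text{ alive}\}\,h_\sigma^b\,(A_\sigma)_*(\nu_\sigma-\nu'_\sigma),
\]
where $A_\sigma$ maps $[0,1]$ affinely onto the vertical side of the box, and $h_\sigma$ is its height.

The pairs $(\nu_\sigma,\nu'_\sigma)$ are conditionally independent of one another and of what happened in the ancestors of these boxes. Each member of a pair has the law of $\nu$. The terms are therefore centred and orthogonal. By \eqref{pair}, the conditional expectation of the sum of squares is at most
\[
C\sum_{\sigma\in\mathcal L}\E\big[{\bf 1}\{\sigma\text{ alive}\}\,h_\sigma^{2b}(\rho/h_\sigma)^{b-\alpha}\big]
=C\rho^{b-\alpha}\sum_{\sigma\in\mathcal L}\Big(\frac{p}{1+b+\alpha}\Big)^{|\sigma|}.
\]
Fix $\sigma$ of length $n$. As $t$ varies, the bases of the boxes labelled $\sigma0$ partition the unit $(d-1)$-cube, and they satisfy $\E\sum{\rm vol}\cdot x_i^{-\beta}=(2/(2-\beta))^{n+1}$. If $\sigma\in\mathcal L$, then $t+\eta$ lies outside the base containing $t$. So \eqref{edge} gives
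\[
\int\Prob(\sigma\in\mathcal L)\,dt\le C|\eta|^\beta\big(2/(2-\beta)\big)^{n}.
\]
There are $2^n$ words of length $n$, and $2p=1+b$. The sum over $n$ converges by \eqref{ab}. \hfill$\square$

\medskip
For a finite measure $\mathfrak m$, define its upper density by
\[
\Theta_{\mathfrak m}(z)=\lim_{\delta\to0}\ \sup\Big\{\frac{\mathfrak m(F)}{\varphi(\diam F)}:\ F\text{ closed},\ z\in F,\ 0<\diam F\le\delta\Big\}.
\]
The next two lemmas show that $\Theta_\mu=D$ almost everywhere.

\stmt{Lemma 5}{Almost surely, $\Theta_\mu\le D$ at $\mu$-almost every point.}

Fix small $\eps,\delta>0$, and put $\lambda=(1+3\eps\sqrt d)^sD$. For large $k$, let $\rho=\rho_k=(1+\eps)^{-k}$ and $\ell=\log\log(1/\rho)$. Tile space by a grid of closed cubes of side $\eps\rho$. Call a union $U$ of tiles a {\it cluster} if $U\subset[\delta,1-\delta]^d$ and $\diam U\le(1+2\eps\sqrt d)\rho$. There are $O(\rho^{-d})$ clusters. Each has the form $(t,y_0)+\rho S$, where $(t,y_0)\in U$ is a grid vertex and $S$ belongs to a finite list that does not depend on $k$.

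We compare $\mu(U)$ with
\[
Y_U=\rho^{d-1}\int w_S\big((y-y_0)/\rho\big)\,\nu_t(dy).
\]
If $S_u$ is the vertical section of $S$ over $u$, then \eqref{slice} gives
\[
\mu(U)-Y_U=\rho^{d-1}\int(\nu_{t+\rho u}-\nu_t)(y_0+\rho S_u)\,du .
\]
Apply the Cauchy--Schwarz inequality in $u$, and split the values of $y_0$ into boundedly many classes with disjoint supports. Averaging over horizontal shifts of the grid turns the sum over $t$ into $(\eps\rho)^{-(d-1)}\int dt$. By Lemma 4, some deterministic shift therefore gives
\begin{equation}\label{err}
\sum_U\E(\mu(U)-Y_U)^2\le C\rho^{d-1}\rho^{b-\alpha}\rho^\beta=C\rho^{s+\beta-\alpha}.
\end{equation}

By Lemma 3, each $w_S$ is dominated by a positive step function $w$, supported on the smallest interval that supports $w_S$, with $D(w)<\lambda$. Take $n=\lfloor\ell/(1-b)\rfloor$ in \eqref{mom}. Then
\begin{equation}\label{heavy}
\E[Y_U;Y_U>\lambda\varphi(\rho)]\le\frac{\E Y_U^{n+1}}{(\lambda\varphi(\rho))^n}
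\le\rho^d\Big(\frac{D(w)}{\lambda}\Big)^ne^{-\ell+o(\ell)}\le C\rho^dk^{-1-c}.
\end{equation}

Call $U$ {\it heavy} if $\mu(U)>(1+\eps)\lambda\varphi(\rho)$. By considering whether or not $Y_U\ge\mu(U)/(1+\eps)$, we obtain
\[
\mu(U){\bf 1}\{U\text{ heavy}\}\le(1+\eps)Y_U{\bf 1}\{Y_U>\lambda\varphi(\rho)\}+C\,\frac{(\mu(U)-Y_U)^2}{\varphi(\rho)} .
\]
By \eqref{err} and \eqref{heavy}, the expected mass of the heavy clusters is at most $C(k^{-1-c}+\rho_k^{\beta-\alpha})$. This is summable. Hence $\mu$-almost every $z$ lies in a heavy cluster for only finitely many $k$.

Let such a $z$ belong to $[2\delta,1-2\delta]^d$, and let $F\ni z$ have diameter in $(\rho_{k+1},\rho_k]$. For large $k$, the tiles meeting $F$ form a cluster that is not heavy. Thus $\Theta_\mu(z)\le(1+\eps)^{1+s}\lambda$. Now let $\eps,\delta\to0$ along sequences. The boundary of the cube is $\mu$-null, because $\E\mu=dt\,g_1(y)\,dy$. \hfill$\square$

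\medskip
For the opposite bound we follow a typical point, using the size-biasing of Kahane and Peyri\`ere [15] and Lyons [16]. Define a probability measure on pairs consisting of a realization and a nested sequence $(v_n)$ by $\hat\E\Phi=\E\int\Phi\,d\tilde\mu$. Let $z=(t,y)$ be the limit point of the sequence. Write $h_n$ for the height of $v_n$. Let $v_n'$ be the sibling of $v_n$ with the same base, and $h_n'$ its height.

If $\Phi$ depends only on $v_n$ and on the construction outside $v_n$, then $\hat\E\Phi=\E\sum_vm(v)\Phi(v)$, summed over generation $n$. This has the following standard consequences.
\begin{itemize}
\item The steps from $v_{n-1}$ to $v_n$ are independent and identically distributed. In each step the sides shrink by independent factors, with density $2x$ horizontally and $(1+b)x^b$ vertically. Independently of these, $v_n'$ is kept with probability $q/p$.
\item Given all the steps, the constructions inside the siblings of the $v_n$ are independent and have the original law.
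\item Given the first $n$ steps and the construction outside $v_n$, the relative position of $z$ in $v_n$ has law $\E\mu$. In particular, $t$ is uniform on the base of $v_n$, and $z$ is interior to $v_n$.
\end{itemize}

Let $B_n$ be the closed ball that has the vertical segment of $v_n'$ over $t$ as a diameter. Let $(h_n')^s\tilde X_n$ be the mass given to $B_n$ by the part of $\mu$ built inside $v_n'$, computed as if $v_n'$ were kept. Fix $\eps\in(0,1)$ and $0<\lambda<D$. Let $\mathcal G_N$ be the event that both of the following hold.
\begin{itemize}
\item[(i)] We have $h_N\le e^{-c_0N}$, and all sides of $v_{2N}$ exceed $r_N=e^{-C_0N}$.
\item[(ii)] For some $n\in(N,2N]$, the box $v_n'$ is kept, $h_n\le\eps h_n'$, and $\tilde X_n\ge\lambda(\log N)^{1-b}$.
\end{itemize}

\stmt{Lemma 6}{For $c_0$ small and $C_0$ large, $\hat\Prob(\mathcal G_N^{\,c})\le Ce^{-N^c}$. Consequently, almost surely, $\Theta_\mu\ge D$ at $\mu$-almost every point.}

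The quantities $-\log x_i(v_n)$ are sums of independent exponential variables. So (i) fails with exponentially small probability.

For (ii), rescale $v_n'$ to the unit cube. Let $\nu'$ denote its slice measures, and $\tilde t$ the relative position of $t$. Put $X_n=\nu'_{\tilde t}(w_*)$. Given all the steps, the $X_n$ are independent, each with the law of $\nu(w_*)$. A step has probability $c>0$ of keeping $v_n'$ with $h_n\le\eps h_n'$. By \eqref{tail}, except with probability $(1-cN^{c-1})^N$, one of these steps in $(N,2N]$ has $X_n\ge\lambda(\log N)^{1-b}+1$.

It remains to compare $X_n$ with $\tilde X_n$. Let $I_u$ be the vertical section over $u$ of the ball of unit diameter centred at $(0,1/2)$. Let $\Lambda$ be the diagonal matrix with entries $h_n'/x_i(v_n)$, $i<d$. Then
\[
\tilde X_n-X_n=\int_{|u|\le1/2}(\nu'_{\tilde t+\Lambda u}-\nu'_{\tilde t})(I_u)\,du .
\]
Given the first $n$ steps, $\tilde t$ is uniform and independent of $\nu'$. Lemma 4 with $\rho=1$, together with $h_n'\le h_{n-1}$, gives
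\[
\hat\E(\tilde X_n-X_n)^2\le C\sum_{i<d}\hat\E\Big(\frac{h_{n-1}}{x_i(v_n)}\Big)^\beta
\le C\Big(\frac{1+b}{1+b+\beta}\cdot\frac2{2-\beta}\Big)^n\le Ce^{-cn},
\]
by \eqref{ab} and $\beta>\alpha$. Chebyshev's inequality now yields the bound on $\hat\Prob(\mathcal G_N^{\,c})$.

On $\mathcal G_N$, the step in (ii) satisfies $r_N<h_n'\le e^{-c_0N}$. Hence $\log\log(1/h_n')=\log N+O(1)$, and
\begin{equation}\label{ball}
\mu(B_n)\ge(\lambda-o(1))\,\varphi(h_n'),
\end{equation}
with a deterministic $o(1)$ as $N\to\infty$. The set $B_n\cup\{z\}$ has diameter at most $(1+\eps)h_n'$. By the Borel--Cantelli lemma, $\Theta_\mu(z)\ge\lambda(1+\eps)^{-s}$ almost surely under $\hat\Prob$. Let $\lambda\to D$ and $\eps\to0$. \hfill$\square$

\medskip
We must still control the points of $K$ that none of the $\mu_j$ sees, including those whose boxes stay nearly cubical. Covering such points by small cubes at a single scale is the strategy of [3]. Put $\bar\mu=\mu_1+\dots+\mu_d$.

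\stmt{Lemma 7}{Almost surely, $\Hp\{z\in K:\Theta_{\bar\mu}(z)=0\}=0$, and the upper box dimension of $K$ is at most $s$.}

Take $\eps=1/2$, $\lambda=D/2$ and $r=r_N$. Stop each line of descent as soon as some side of the box is at most $r$. The stopped alive boxes cover $K$. We treat those whose height is at most $r$. Each other direction is handled in the same way, using its own measure $\mu_j$.

Divide the base of such a box $v$ into $k(v)=\prod_{i<d}\lceil x_i(v)/r\rceil$ congruent pieces with sides at most $r$. This cuts $v$ into {\it columns} of diameter at most $r\sqrt d$. All sides of the parent $v^-$ exceed $r$, so
\begin{equation}\label{cols}
k(v)\le2^{d-1}r^{-s}m(v^-).
\end{equation}

For $t$ in the base of $v$, let $\mathcal G_N(v,t)$ be the event given by (i) and (ii) along the ancestors of $v$. It is false if the generation of $v$ is at most $2N$, and it does not involve the construction inside $v$. Call a column {\it good} if $\mathcal G_N(v,t)$ holds for some $t$ in its base, and {\it bad} otherwise.

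If $z$ lies in a good column, then $B_n$ is contained in the ball $B(z,\rho)$ of radius $\rho=(2+\sqrt d)h_n'$. By \eqref{ball}, for large $N$,
\[
\bar\mu(B(z,\rho))\ge c_1\varphi(\rho)\quad\text{for some }\rho\le(2+\sqrt d)e^{-c_0N},
\]
where $c_1>0$ is fixed. Therefore, for each $\delta>0$, the set
\[
Z_\delta=\{z\in K:\ \bar\mu(B(z,\rho))<c_1\varphi(\rho)\text{ for all }\rho\le\delta\}
\]
is covered by the bad columns of the $d$ directions once $N$ is large.

The number of bad columns in $v$ is at most $k(v)$ times the fraction of its base on which $\mathcal G_N(v,t)$ fails. Let $\tau$ be the generation at which $(v_n)$ is stopped, and put $\zeta_n=m(v_n)/m(v_{n-1})$. By \eqref{cols} and the size-biasing formula, summed over the values of $\tau$,
\[
\E\,\#\{\text{bad columns}\}\le2^{d-1}r^{-s}\,\hat\E\big[\zeta_\tau^{-1};\mathcal G_N^{\,c}\big].
\]
The densities of the shrinking factors show that $\hat\E\zeta_1^{-3/2}<\infty$. The numbers $-\log h_n$ form a Poisson process, so $\hat\E\tau\le CN$. Wald's identity gives
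\[
\hat\E\zeta_\tau^{-3/2}\le\hat\E\sum_{n\le\tau}\zeta_n^{-3/2}\le CN .
\]
By H\"older's inequality and Lemma 6,
\[
\varphi(r\sqrt d)\;\E\,\#\{\text{bad columns}\}\le C(\log N)^{1-b}N^{2/3}e^{-N^c/3},
\]
which is summable. Hence $\Hp(Z_\delta)=0$ almost surely. Every point of $K$ with $\Theta_{\bar\mu}=0$ belongs to some $Z_{1/k}$, which proves the first claim.

Without the restriction to $\mathcal G_N^{\,c}$, the same estimate bounds the expected number of all columns by $CN^{2/3}r_N^{-s}$. Almost surely this number is at most $N^2r_N^{-s}$ for large $N$, which proves the second claim. \hfill$\square$

\medskip
We can now prove the theorem. We use the density theorems for Hausdorff measure [17, 2.10.17--18], in the following form. Let $\mathfrak m$ be a finite Borel measure on $\mathbb R^d$, let $\varphi$ be a continuous increasing gauge with $\varphi(2r)\le C\varphi(r)$, and let $0<\lambda<\infty$.
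\begin{itemize}
\item If $\Theta_{\mathfrak m}\le\lambda$ on a Borel set $A$, then $\mathfrak m(A)\le\lambda\Hp(A)$.
\item If $\Theta_{\mathfrak m}\ge\lambda$ on a set $A$, then $\lambda\Hp(A)\le\mathfrak m(O)$ for every open $O\supset A$.
\end{itemize}

Almost every point for $\mu_j$ is interior to all its boxes, and so lies in only one nested sequence. By the law of large numbers, along this sequence $-n^{-1}\log x_i(v_n)$ tends to $1/(1+b)$ for $i=j$, and to $1/2$ for $i\ne j$. These limits differ because $b<1$. Together with Lemmas 5 and 6, this gives disjoint Borel sets $A_1,\dots,A_d\subset K$ such that $A_j$ carries $\mu_j$ and $\Theta_{\mu_j}=D$ on $A_j$. Thus the $\mu_j$ are mutually singular, and
\[
\Hp(A\cap A_j)=\mu_j(A)/D\quad\text{for every Borel set }A.
\]

The rest of $K$ is $\bar\mu$-null. Its points with $\Theta_{\bar\mu}\ge1/k$ form an $\Hp$-null set for each $k$, by the second density theorem. Its points with $\Theta_{\bar\mu}=0$ form an $\Hp$-null set by Lemma 7. This proves \eqref{main}.

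When $K$ is not empty, $0<M_j<\infty$ almost surely, so $0<\Hp(K)<\infty$. The Hausdorff dimension is then at least $s$, and the upper box dimension is at most $s$ by Lemma 7. The proof is complete. \hfill$\square$

\medskip
What, then, changes from one run of the planar process to the next? The dimension does not, for it is always $3/2$. What changes is the amount of the fractal. Expanding over the first generation,
\[
\E M_iM_j=\frac{\E\sum_{v\ne v'}m_i(v)m_j(v')}{1-\E\sum_vm_i(v)m_j(v)} .
\]
Each pair of quarters is kept with probability $1/2$. Separating pairs in the same column, in the same row and on a diagonal, we find
\begin{align*}
\E M_1^2=\E M_2^2&=\frac{2(\pi/24+1/12+\pi/48)}{1-1/2}=\frac\pi4+\frac13,\\
\E M_1M_2&=\frac{2(8/75+8/75+16/225)}{1-12/25}=\frac{128}{117}.
\end{align*}
By \eqref{plane},
\[
\E\,\Hp(K)=\sqrt{\frac6\pi},\qquad {\rm Var}\,\Hp(K)=\frac34-\frac{67}{39\pi}>0 .
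\]
This gives an exact form to the lack of self-averaging described in [7].

The theorem does not cover $p\le1/2$, where the dimension of a slice is no longer positive, or non-uniform cuts, for which Lemma 1 is not available. For the model of Hassan and Rodgers, however, it shows what the infinitely many conservation laws have to do with the size of the set: two of them, $\sum x\sqrt y$ and $\sum y\sqrt x$, determine its Hausdorff measure completely.

\vspace{5mm}
{\large\bf References}
\vspace{5mm}

\noindent[1] Mandelbrot B B, {\it The Fractal Geometry of Nature} (Freeman, San Francisco 1982)

\noindent[2] Graf S, Mauldin R D and Williams S C 1988 Mem. Amer. Math. Soc. {\bf 71} no.~381

\noindent[3] Taylor S J and Wendel J G 1966 Z. Wahrsch. verw. Gebiete {\bf 6} 170

\noindent[4] Perkins E 1981 Z. Wahrsch. verw. Gebiete {\bf 58} 373

\noindent[5] Hassan M K and Rodgers G J 1996 `Multifractality and multiscaling in two dimensional fragmentation', arXiv:cond-mat/9604089

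\noindent[6] Krapivsky P L and Ben-Naim E 1994 Phys. Rev. E {\bf 50} 3502; Phys. Lett. A {\bf 196} 168

\noindent[7] Hassan M K 1996 `Fractals, Multifractals and the Science of complexity', arXiv preprint

\noindent[8] Gatzouras D and Lalley S P 1994 J. Theoret. Probab. {\bf 7} 437

\noindent[9] Troscheit S `The box dimension of random box-like self-affine sets', arXiv:1512.07022

\noindent[10] Barral J and Feng D-J `Dimensions of random statistically self-affine Sierpinski sponges in $\mathbb R^k$', arXiv:2002.00642

\noindent[11] B\'ar\'any B, K\"aenm\"aki A and Rams M `Self-affine sponges with random contractions', arXiv:2505.04383

\noindent[12] Peres Y 1994 Math. Proc. Cambridge Philos. Soc. {\bf 116} 513

\noindent[13] Qiu H and Wang Q `The Hausdorff measure and uniform fibre conditions for Bara\'nski carpet', arXiv:2411.17018

\noindent[14] Kasahara Y 1978 J. Math. Kyoto Univ. {\bf 18} 209

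\noindent[15] Kahane J-P and Peyri\`ere J 1976 Adv. Math. {\bf 22} 131

\noindent[16] Lyons R, in {\it Classical and Modern Branching Processes} (Springer, New York 1997) p.~217

\noindent[17] Federer H, {\it Geometric Measure Theory} (Springer, Berlin 1969)

\end{document}
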